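\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,enumerate,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cf}{\mathfrak{c}}
\newcommand{\df}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\kf}{\mathfrak{k}}
\newcommand{\qf}{\mathfrak{q}}
\newcommand{\ssf}{\mathfrak{s}}
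\newcommand{\glf}{\mathfrak{gl}}
\newcommand{\slf}{\mathfrak{sl}}
\newcommand{\spf}{\mathfrak{sp}}
\newcommand{\suf}{\mathfrak{su}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rto}{\rightsquigarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Obata Holonomy of Joyce Homogeneous Manifolds]{Obata Holonomy\\ of Joyce Homogeneous Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The holonomy algebra of the Obata connection is determined on every compact homogeneous hypercomplex manifold given by Joyce's construction. For this purpose, a single explicit formula for the connection is obtained from a family of nested $3$-Sasakian data, and the answer is encoded in a finite directed graph. On $\SU(2r+1)$, the holonomy groups of the left-invariant hypercomplex structures are shown to be exactly $2^{r-1}$ parabolic subgroups, the generic one being the whole $\GL(r(r+1),\HH)$. This proves a conjecture of Brienza, Fowdar, Gentili and Vezzoni. The irreducible cases are classified, and $\GL(n,\HH)$ is realized on a compact simply connected manifold for every $n\ge2$. Without any homogeneity assumption, the holonomy group is also proved to be $\GL(n,\HH)$ on every Boyer--Galicki--Mann circle bundle with nonzero real Euler class over a compact $3$-Sasakian manifold.
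\end{abstract}

\maketitle

\section{Introduction}

A hypercomplex structure on a $4n$-dimensional manifold consists of three complex structures which multiply as the imaginary quaternion units. In 1956, Obata found that such a structure is preserved by exactly one torsion-free affine connection, \cite{Ob}. On a hyper-K\"ahler manifold this is the Levi-Civita connection. In general it preserves no metric, and its holonomy group is only known to lie in $\GL(n,\HH)$. This last group belongs to the list of irreducible holonomies of torsion-free connections, \cite{MS}. That list is of a local nature, and it does not tell which groups occur on compact manifolds.

The classical compact examples come from Lie theory. In 1988, Spindel, Sevrin, Troost and Van Proeyen discovered left-invariant hypercomplex structures on compact Lie groups, \cite{SSTV}. Four years later, Joyce gave a systematic construction which includes many coset spaces, \cite{Joy}. Every left-invariant hypercomplex structure on a compact Lie group arises in this way (\cite{DT}, see also \cite{BGP}). A second family, which contains many non-homogeneous manifolds, was built by Boyer, Galicki and Mann on circle bundles over $3$-Sasakian manifolds, \cite{BGM}.

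The holonomy of these examples remained unknown for a long time. In 2012, Soldatenkov proved that it is $\GL(2,\HH)$ for $\SU(3)$, \cite{Sol}, and a similar behaviour was then expected for the other simple groups. This expectation was refuted in 2025 by Brienza, Fowdar, Gentili and Vezzoni, \cite{BFGV}, whose paper is the closest one to ours. They showed that the holonomy is a proper subgroup for every Joyce structure attached to a simple group other than $\SU(2r+1)$, and also for infinitely many structures on $\SU(2r+1)$, $r\ge2$. They computed it in two cases: it has dimension $11$ on $T^2\times\Sp(2)$, and it equals $\GL(6,\HH)$ for an example on $\SU(5)$. They also conjectured that the groups $\SU(2r+1)$ carry many more structures with full holonomy. To our knowledge, $n=2$ and $n=6$ are the only values for which $\GL(n,\HH)$ has been realized on a compact manifold.

Our main purpose is to compute the Obata holonomy algebra of all Joyce manifolds, with arbitrary isotropy and for all values of the parameters. We borrow the strategy of Draper, Ortega and Palomo in \cite{DOP}. These authors encode every $3$-Sasakian homogeneous manifold in one algebraic object, which they call a \emph{$3$-Sasakian data}, and then use Nomizu's Theorem to write invariant connections by formulas which do not depend on the group. In their study, the algebras $\suf(m)$ are exceptional, because the centre of the isotropy algebra produces an additional invariant $2$-form. Now, a Joyce manifold is assembled from several nested $3$-Sasakian data (the link with Wolf spaces is discussed in \cite{BFGV}). We will see that the Obata connection also admits a uniform formula, and that the same centres are responsible for the appearance of $\GL(n,\HH)$.

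Let us describe the contents. Section~\ref{se_setup} fixes the notation. Section~\ref{se_tools} recalls Nomizu's Theorem and gathers the algebraic lemmas. As in Kostant's work on the Riemannian case, \cite{Kos}, we compare the holonomy algebra with the Lie algebra generated by the connection operators. The latter is much easier to find, and the compactness of the group controls the difference between them.

In Section~\ref{se_joyce} we write down the Obata connection (Proposition~\ref{pr_obata}). The tangent space of a Joyce manifold splits into quaternionic subspaces $\mm_j$, one for each $3$-Sasakian data, and an abelian summand $\mm_0$, which is zero in the most relevant examples. The indices $j$ are the vertices of a directed graph, whose arrows record the inclusions between the data and the position of the centres mentioned above.

Section~\ref{se_hol} contains the main result, Theorem~\ref{th_main}, a closed formula for the holonomy algebra of any Joyce manifold. It takes a particularly simple form for semisimple groups (Corollary~\ref{co_semisimple}).
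\begin{quote}\it
Let $G/H$ be a Joyce manifold with $G$ semisimple. Its Obata holonomy algebra is the sum of the spaces $\Hom_\HH(\mm_j,\mm_k)$ over all the pairs such that the graph has a directed path from $j$ to $k$.
\end{quote}
For instance, the Stiefel manifold $\SU(n+1)/\SU(n-1)$ has holonomy $\GL(n,\HH)$ for every $n\ge2$. The conjecture in \cite{BFGV} follows in a sharp form (Theorem~\ref{th_su}).
\begin{quote}\it
The Obata holonomy group of a left-invariant hypercomplex structure on $\SU(2r+1)$ is the stabilizer in $\GL(r(r+1),\HH)$ of those members of its defining chain $\suf(3)\subset\suf(5)\subset\dots\subset\suf(2r-1)$ which are quaternionic subspaces. All the $2^{r-1}$ possibilities occur, and the holonomy is full for an open and dense set of parameters.
\end{quote}

The formula for the connection still makes sense over a non-homogeneous $3$-Sasakian manifold. In Section~\ref{se_nonhom} we combine it with a global argument to get Theorem~\ref{th_bundle}.
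\begin{quote}\it
Let $M^{4n}$ be a principal circle bundle with nonzero real Euler class over a compact $3$-Sasakian manifold. Then its Boyer--Galicki--Mann hypercomplex structures have Obata holonomy $\GL(n,\HH)$.
\end{quote}
This is the only place where the classification in \cite{MS} is used.

\section{Set up}\label{se_setup}

Manifolds are smooth and connected. A \emph{hypercomplex structure} on $M^{4n}$ is a triple of integrable complex structures with $I_1I_2=-I_2I_1=I_3$. We put $I_0=\id$ and regard the tangent spaces as left $\HH$-modules, where the units $\jj_0=1,\jj_1,\jj_2,\jj_3$ act as $I_0,I_1,I_2,I_3$. A triple of almost complex structures with these relations is integrable if, and only if, it is parallel for some torsion-free connection $\nabla$, \cite{Ob}. This connection is unique, and it is called the \emph{Obata connection}. We denote its curvature by $R$ and its holonomy algebra by $\hol$. The uniqueness rests on a well-known fact which will be needed again.

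\begin{lemma}\label{le_sym}
A symmetric $\R$-bilinear map $\beta$ between left $\HH$-modules which is $\HH$-linear in one variable is zero.
\end{lemma}

\begin{proof}
It is $\HH$-linear in both variables, so $\beta(\jj_1X,\jj_2Y)$ equals both $\jj_1\jj_2\beta(X,Y)$ and $\jj_2\jj_1\beta(X,Y)$.
\end{proof}

Let $V$ be a finite-dimensional left $\HH$-module with an inner product $\la\,,\ra$ for which the $I_a$ are orthogonal. We write $\glf(V)=\End_\HH(V)$, and $\slf(V)$, $\spf(V)$ for the subalgebras of traceless and of skew-adjoint elements. Traces are always real traces. The algebra $\spf(V)$ is simple and acts irreducibly on the real space $V$ if $V\ne0$, while $\slf(V)$ is simple and noncompact if $\dim_\HH V\ge2$. Set
\[
(Y,X)=\sum_{a=0}^3\la Y,I_aX\ra\,\jj_a\in\HH,\qquad E(v,u)\colon Y\mapsto (Y,u)v .
\]
Then $(qY,X)=q(Y,X)$ and $(X,Y)=\overline{(Y,X)}$. The operators $E(v,u)$ span $\glf(V)$ and, for $q\in\HH$ and $B\in\glf(V)$, they satisfy
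\begin{equation}\label{eq_E}
\begin{gathered}
E(v,u)^*=E(u,v),\qquad E(qv,u)=E(v,\bar qu),\qquad \tr E(v,u)=4\la v,u\ra,\\
BE(v,u)=E(Bv,u),\qquad E(v,u)B=E(v,B^*u).
\end{gathered}
\end{equation}
A linear map defined on one summand of a given direct sum is always extended by zero on the other summands.

\section{Holonomy of Invariant Connections and Algebraic Tools}\label{se_tools}

Let $M=G/H$ with $G$ and $H$ connected, let $\g=\hh\oplus\mm$ be a reductive decomposition, and let $p\colon\g\to\mm\cong T_oM$ be the projection along $\hh$. We use the results of Nomizu \cite{Nom} and Wang \cite{Wang} in the following form (see \cite[Chapter~X]{KN}).

\begin{theorem}\label{th_nomizu}
The $G$-invariant affine connections on $M$ correspond bijectively to the linear maps $\Lambda\colon\g\to\End_\R(\mm)$ such that
\begin{equation}\label{eq_equiv}
\Lambda(h)=\ad h\vert_\mm,\qquad \Lambda([h,X])=[\Lambda(h),\Lambda(X)]\qquad(h\in\hh,\ X\in\g).
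\end{equation}
For $X,Y\in\g$, the torsion and the curvature at $(pX,pY)$ are, respectively,
\[
\Lambda(X)pY-\Lambda(Y)pX-p[X,Y]\qquad\text{and}\qquad [\Lambda(X),\Lambda(Y)]-\Lambda([X,Y]).
\]
An invariant endomorphism field is parallel if, and only if, it commutes with $\Lambda(\g)$. The holonomy algebra is the smallest subspace which contains the curvature operators and is stable under brackets with $\Lambda(\g)$.
\end{theorem}

\begin{corollary}\label{co_ideal}
Assume that $G$ is compact, and let $\af$ be the Lie algebra generated by $\Lambda(\g)$. The holonomy algebra $\hol$ is the ideal of $\af$ generated by the curvature operators. Moreover, it contains
\begin{enumerate}[i)]
\item every noncompact simple subalgebra of $\af$;
\item every $B\in\af$ such that $[L,B]=-B$ for some $L\in\af$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first claim restates the end of Theorem~\ref{th_nomizu}. By the curvature formula, $\Lambda$ induces a homomorphism $\g\to\af/\hol$, whose image generates, so that it is onto. Thus $\af/\hol$ has an invariant inner product. It has then no noncompact simple subalgebra, and its adjoint operators have no nonzero real eigenvalue.
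\end{proof}

The next lemma describes the contribution of one $3$-Sasakian data. Let $V=\HH e\oplus U$ be an orthogonal sum of $\HH$-subspaces, with $\la e,e\ra=1$. For $S\in\spf(U)$ and $X\in U$, put
\begin{equation}\label{eq_P}
P_S(X)=E(e,X+SX)-E(X,e).
\end{equation}
If $L=E(qe,e)+B$, with $q\in\HH$ and $B\in\glf(U)$, then \eqref{eq_E} gives, for $Z\in U$,
\begin{equation}\label{eq_L}
[L,E(Z,e)]=E(BZ-qZ,e),\qquad [L,E(e,Z)]=E(e,\bar qZ-B^*Z).
\end{equation}
Writing $T=\id_U+S$, which is invertible, we also get
\begin{equation}\label{eq_PP}
[P_S(X),P_S(Y)]=E\big(((X,TY)-(Y,TX))e,e\big)+E(Y,TX)-E(X,TY).
\end{equation}

\begin{lemma}\label{le_block}
The Lie algebra $\bb$ generated by $\spf(\HH e)$ and $P_S(U)$ is $\spf(V)$ if $S=0$, and it is $\slf(V)$ if $S\ne0$.
\end{lemma}

\begin{proof}
We may assume $U\ne0$. Recall that a $\mathbb Z_2$-graded simple Lie algebra is generated by its odd part whenever this is nonzero, because the odd part and its brackets span an ideal. If $S=0$, this applies to $P_0(U)$, the odd part of $\spf(V)$ for the grading induced by $V=\HH e\oplus U$.

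Let $S\ne0$. The generators are traceless, so $\bb\subset\slf(V)$. Consider $U'=\{W\in U:E(e,W)\in\bb\}$. It is an $\HH$-subspace, by \eqref{eq_L} with $B=0$ and $q$ imaginary. If $L=E(qe,e)+B$ belongs to $\bb$, then
\[
[L,P_S(Z)]-P_S(BZ-qZ)=E(e,\Delta_LZ),\qquad \Delta_L:=2\,\mathrm{Re}(q)\,T-B^*T-TB,
\]
so that $\Delta_L(U)\subset U'$. For $L=[P_S(X),P_S(Y)]$, Eq.~\eqref{eq_PP} and $T-T^*=2S$ yield
\[
T^{-1}\Delta_L=4\la X,SY\ra\,\id_U-2E(Y,SX)+2E(X,SY).
\]
The trace of this operator is $(4\dim_\R U+16)\la X,SY\ra$, which is nonzero for suitable $X$ and $Y$. Hence $U'$ contains a unit vector $W$.

Now take $L=[E(e,W),P_S(W)]=-E(e,e)+E(W,W)\in\bb$. For any $Z\in U$,
\[
-\Delta_LZ=2TZ+(TZ,W)W+(Z,W)TW\in U'.
\]
The choice $Z=W$ gives $TW\in U'$, and then $TZ\in U'$ for all $Z$. So $U'=U$, and $\bb$ contains $E(e,U)$ and $E(U,e)$. Their sum is the odd part of $\slf(V)$.
\end{proof}

\begin{lemma}\label{le_hom}
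Let $V\ne0$ and $V'$ be as in Section~\ref{se_setup}. Any real subspace of $\Hom_\HH(V,V')$ stable under right composition with $\spf(V)$ equals $\Hom_\HH(V,W)$, where $W$ is the sum of the images of its elements.
\end{lemma}

\begin{proof}
The real $\spf(V)$-module $V$ is irreducible with commutant $\HH$, so $\spf(V)$ generates $\End_\HH(V)$ as an associative algebra. Therefore the subspace contains, together with $B$, all the maps $BE(v,u)=E(Bv,u)$. These span $\Hom_\HH(V,W)$.
\end{proof}

\section{Joyce homogeneous manifolds}\label{se_joyce}

\subsection{The algebraic data}\label{se_data}

Every compact simple Lie algebra has a decomposition $\df\oplus\kf\oplus\ff$, where $\df\cong\spf(1)$ is the subalgebra of a highest root and $\kf$ is its centralizer, \cite{Wolf}. This is the $3$-Sasakian data of \cite[Section~4]{DOP}. We need the following properties.
\begin{itemize}
\item The sum $(\df\oplus\kf)\oplus\ff$ is a $\mathbb Z_2$-grading. By simplicity, $\kf$ is spanned by the components $[X,Y]_\kf$, for $X,Y\in\ff$. In particular $\kf=0$ if $\ff=0$.
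\item If $\{\xi_1,\xi_2,\xi_3\}$ is a basis of $\df$ with $[\xi_a,\xi_b]=2\epsilon_{abc}\xi_c$, the maps $I_a=\ad\xi_a\vert_\ff$ turn $\ff$ into a left $\HH$-module.
\item The centre of $\kf$ is one-dimensional for $\suf(m)$, $m\ge3$, and it is zero otherwise.
\end{itemize}
Let $\kappa$ be the Killing form. We endow $\ff$ with the inner product $\kappa/(2\kappa(\xi_1,\xi_1))$, which is the horizontal part of the $3$-Sasakian metric. The invariance of $\kappa$ and the Jacobi identity give, for $X,Y\in\ff$ and $b=1,2,3$,
\begin{equation}\label{eq_bracket}
[X,Y]_\df=2\sum_{a=1}^3\la I_aX,Y\ra\,\xi_a,\qquad [X,I_bY]_\kf=[Y,I_bX]_\kf .
\end{equation}

Let $G$ be a compact connected Lie group. Choose some simple ideals of $\g$ and decompose each of them as above. Next, choose some simple ideals of the resulting algebras $\kf$, decompose them too, and go on, stopping at will. The outcome is a finite family of simple subalgebras
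\[
\g_j=\df_j\oplus\kf_j\oplus\ff_j\qquad(j\in\I),
\]
each one with a fixed basis $\{\xi^j_a\}$ of $\df_j$. We assume $0\notin\I$, and write $j<k$ if $\g_k\subset\kf_j$. Thus $j$ is minimal when $\g_j$ is an ideal of $\g$, and $[\g_j,\g_k]=0$ if $j$ and $k$ are not comparable. Fix $z_j$ spanning the centre of $\kf_j$, so that $z_j=0$ unless $\g_j\cong\suf(m)$, $m\ge3$. If $\ssf$ is the sum of the simple ideals of $\g$ and of the $\kf_j$ which have not been chosen, then
\begin{gather}
\g=\cf\oplus\bigoplus_{j\in\I}(\df_j\oplus\ff_j),\qquad \cf:=Z(\g)\oplus\ssf\oplus\bigoplus_{j\in\I}\R z_j,\label{eq_g}\\
\kf_j=(\ssf\cap\kf_j)\oplus\bigoplus_{k\ge j}\R z_k\oplus\bigoplus_{k>j}(\df_k\oplus\ff_k).\label{eq_k}
\end{gather}
For any $j$, each $z_k$ and each simple ideal of $\ssf$ either lies in $\kf_j$ or commutes with $\g_j$. Hence $\cf$ is a subalgebra with $[\cf,\cf]=\ssf$, it commutes with $\df_j$, it normalizes $\kf_j$, and it acts on $\ff_j$ by elements of $\spf(\ff_j)$.

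\begin{definition}\label{def_joyce}
A \emph{Joyce manifold} is a space $M=G/H$, where $H$ is a closed connected subgroup with $\ssf\subset\hh\subset\cf$, together with a decomposition
\[
\cf=\hh\oplus\mm_0\oplus\bigoplus_{j\in\I}\R e_j
\]
such that $\mm_0$ and the nonzero vectors $e_j$ are central in $\cf$, and with a left $\HH$-module structure on $\mm_0$.
\end{definition}

We have a reductive decomposition $\g=\hh\oplus\mm$, for
\[
\mm=\mm_0\oplus\bigoplus_{j\in\I}\mm_j,\qquad \mm_j=\R e_j\oplus\df_j\oplus\ff_j .
\]
By setting $I_ae_j=\xi^j_a$, we identify $\R e_j\oplus\df_j$ with $\HH e_j$. Then $\mm$ is a left $\HH$-module on which $H$ acts $\HH$-linearly, and the corresponding invariant tensors $I_1,I_2,I_3$ form the hypercomplex structure of \cite{Joy}. We extend the inner products of the $\ff_j$ to $\mm$ so that the $I_a$ are orthogonal, the $e_j$ are unit vectors, and $\mm_0$, the $\HH e_j$ and the $\ff_j$ are mutually orthogonal. Finally, $\pi_j$ denotes the projection of $\mm$ onto $\mm_j$, $n_j=\dim_\HH\mm_j$, and $\varepsilon_j(c)$ is the coefficient of $e_j$ in $c\in\cf$.

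\subsection{The Obata connection}

For $X\in\df_j\oplus\ff_j$, let $\rho(X)\in\bigoplus_{i<j}\spf(\ff_i)$ act as $\ad X$ on each $\ff_i$ with $i<j$. For $X\in\ff_j$, define $\tau(X)\colon\ff_j\to\mm$ by
\[
\tau(X)Y=\frac12\sum_{a=0}^3I_a^{-1}\,p\big([X,I_aY]_{\kf_j}\big).
\]
This map is $\HH$-linear, since it is a multiple of an average over the group $\{\pm\jj_a\}$. By \eqref{eq_bracket}, the terms with $a\ne0$ are symmetric in $X$ and $Y$, so
\begin{equation}\label{eq_tau}
\tau(X)Y-\tau(Y)X=p\big([X,Y]_{\kf_j}\big).
\end{equation}

\begin{proposition}\label{pr_obata}
The Obata connection of a Joyce manifold corresponds to the map $\Lambda$ given by
\[
\begin{array}{ll}
\Lambda(c)=\ad c\vert_\mm-\sum_{j\in\I}\varepsilon_j(c)\pi_j&\text{if }c\in\cf,\vspace{3pt}\\
\Lambda(\xi)=\rho(\xi)-E(\xi,e_j)&\text{if }\xi\in\df_j,\vspace{3pt}\\
\Lambda(X)=\rho(X)+E(e_j,X)-E(X,e_j)+\tau(X)\quad&\text{if }X\in\ff_j.
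\end{array}
\]
\end{proposition}

\begin{proof}
The $\varepsilon_j$ vanish on $\hh$, and all the ingredients are $H$-equivariant, so \eqref{eq_equiv} holds. All the operators are $\HH$-linear. It remains to check that $\Lambda(X)pY-\Lambda(Y)pX=p[X,Y]$.

For $c,c'\in\cf$, the vector $\Lambda(c)pc'=-\sum_j\varepsilon_j(c)\varepsilon_j(c')e_j$ is symmetric in $c$ and $c'$, and $[c,c']\in\hh$. For $c\in\cf$ and $X\in\df_j\oplus\ff_j$, we have $\Lambda(c)X=[c,X]-\varepsilon_j(c)X$ and $\Lambda(X)pc=-\varepsilon_j(c)X$.

Take now $X\in\df_j\oplus\ff_j$ and $Y\in\df_i\oplus\ff_i$, with $i\ne j$. If the indices are not comparable, the three terms vanish. If $i<j$, then $\Lambda(X)Y=[X,Y]$ and $\Lambda(Y)X=0$.

Finally, fix $j$, omit it from the notation, and let $X,Y\in\ff$. We have $\Lambda(\xi_a)\xi_b=-\jj_b\jj_ae$, whose skew-symmetrization is $(\jj_a\jj_b-\jj_b\jj_a)e=[\xi_a,\xi_b]$. Also, $\Lambda(\xi_a)X=0$ and $\Lambda(X)\xi_a=-I_aX=-[\xi_a,X]$. By \eqref{eq_bracket} and \eqref{eq_tau},
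\[
\Lambda(X)Y-\Lambda(Y)X=\big((Y,X)-(X,Y)\big)e+p\big([X,Y]_\kf\big)=p[X,Y].\qedhere
\]
\end{proof}

\begin{remark}\label{re_euler}
Each $e_j$ defines an invariant vector field, and $\nabla e_j=-\pi_j$. For Lie groups, this identity was obtained in \cite{BFGV}, and before that in \cite{Sol} for $\SU(3)$.
\end{remark}

We will need the diagonal blocks of $\Lambda(X)$, for $X\in\ff_j$. By \eqref{eq_k}, $\pi_jp(\kf_j)\subset\R e_j$. Hence we can define $S_j$ by
\[
\pi_jp\big([X,Y]_{\kf_j}\big)=2\la S_jX,Y\ra\, e_j\qquad(X,Y\in\ff_j),
\]
and \eqref{eq_bracket} shows that $S_j\in\spf(\ff_j)$. Then $\pi_j\tau(X)Y=(Y,S_jX)e_j$. With the notation \eqref{eq_P} for $\mm_j=\HH e_j\oplus\ff_j$, this means
\begin{equation}\label{eq_blocks}
\Lambda(X)=\rho(X)+P_{S_j}(X)+\sum_{k\in\I\cup\{0\},\ k\ne j}\pi_k\tau(X).
\end{equation}

\subsection{The graph of a Joyce manifold}\label{se_graph}

Let us express the centres in terms of the chosen vectors,
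\begin{equation}\label{eq_A}
p(z_j)=w_j+\sum_{k\in\I}a_{jk}e_k,\qquad w_j\in\mm_0 .
\end{equation}

\begin{definition}
The \emph{graph} of $M$ has $\I$ as its set of vertices, and an arrow $j\to k$ whenever $j<k$ or $a_{jk}\ne0$. Loops are allowed. We write $j\rto k$ if there is a directed path of positive length from $j$ to $k$.
\end{definition}

Two vertices belong to the same \emph{component} if they are equal or $j\rto k\rto j$. A vertex $j$, and also its component, is called \emph{cyclic} if $j\rto j$. For a component $C$, we put $\mm_C=\bigoplus_{j\in C}\mm_j$, $\pi_C=\sum_{j\in C}\pi_j$ and $\tr_CB=\tr(\pi_CB\pi_C)$. An arrow can only start at a vertex with $\kf_j\ne0$, so $\dim_\HH\mm_C\ge2$ if $C$ is cyclic. We introduce
\begin{equation}\label{eq_q}
\begin{gathered}
V_j=\HH w_j+\sum_{k:\,j\rto k}(\mm_k+\HH w_k),\qquad D_j=\sum_{k\in\I}a_{jk}\pi_k,\\
\widehat\qf=\bigoplus_{j\in\I}\Hom_\HH(\mm_j,V_j),\qquad
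\qf=\{B\in\widehat\qf:\tr_CB=0\text{ for every component }C\}.
\end{gathered}
\end{equation}
Since $j\rto k$ implies $V_k\subset V_j$, the space $\widehat\qf$ is closed under composition. Its subspace $\qf$ is the sum of the algebras $\slf(\mm_C)$, for $C$ cyclic, and of the off-diagonal blocks of $\widehat\qf$.

\section{Holonomy of the Obata Connection}\label{se_hol}

\subsection{The holonomy algebra}

We begin with the algebra $\af$ generated by $\Lambda(\g)$.

\begin{proposition}\label{pr_a}
For any Joyce manifold, $\af=\widehat\qf+\sum_{j\in\I}\big(\R\pi_j\oplus\spf(\mm_j)\big)$.
\end{proposition}

\begin{proof}
The right-hand side is a Lie algebra. It contains $\Lambda(\g)$, because \eqref{eq_k} and \eqref{eq_A} give $p(\kf_j)\subset V_j$. We prove the other inclusion in three steps.

First, we separate the blocks. In $\Lambda(e_j)=\ad e_j\vert_\mm-\pi_j$, the two terms commute, the first one is skew-adjoint and the second one is self-adjoint. So $\ad\Lambda(e_j)$ is a normal operator on $\glf(\mm)$, with self-adjoint part $-\ad\pi_j$. A subspace invariant under a normal operator is invariant under its adjoint, hence $\af$ is stable under all the $\ad\pi_j$, $j\in\I$. The joint eigenspaces of these operators are the space of block diagonal maps and the spaces $\Hom_\HH(\mm_j,\mm_k)$, for $j\ne k$ in $\I\cup\{0\}$. By \eqref{eq_blocks}, we deduce that
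\begin{equation}\label{eq_in}
\rho(X)+P_{S_j}(X)\in\af,\qquad \pi_k\tau(X)\in\af\qquad(X\in\ff_j,\ k\ne j).
\end{equation}

Second, we prove $\spf(\mm_j)\subset\af$ by induction on the ordered set $\I$. If this holds for all $i<j$, then $\rho(\df_j\oplus\ff_j)\subset\af$. So $\af$ contains $P_{S_j}(\ff_j)$ and $E(\df_j,e_j)=\spf(\HH e_j)$, and Lemma~\ref{le_block} applies. The lemma also gives $\slf(\mm_j)\subset\af$ if $S_j\ne0$. As $\ad e_j\vert_\mm\in\bigoplus_k\spf(\ff_k)$, we get $\pi_j\in\af$ too.

Third, let $j\in\I$ and $k\ne j$. By Lemma~\ref{le_hom}, $\af\cap\Hom_\HH(\mm_j,\mm_k)=\Hom_\HH(\mm_j,W_{jk})$ for some $\HH$-subspace $W_{jk}\subset\mm_k$. It contains $\pi_kp(\kf_j)$, by \eqref{eq_tau} and \eqref{eq_in}. Thus $w_j\in W_{j0}$, and $W_{jk}\ne0$ if $j\to k$. In the latter case $W_{jk}=\mm_k$, because it is $\spf(\mm_k)$-invariant. For three distinct indices $j,k,l$ with $k\ne0$, the bracket of a map $\mm_k\to\mm_l$ with a map $\mm_j\to\mm_k$ is their composition. By following a shortest path, we conclude that $\af$ contains $\Hom_\HH(\mm_j,\mm_k+\HH w_k)$ whenever $j\rto k$ and $j\ne k$.

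It only remains to see that $\glf(\mm_j)\subset\af$ if $j\rto j$. If $a_{jj}\ne0$, then $\pi_jp(\kf_j)\ne0$, so $S_j\ne0$. Otherwise $j\rto k\rto j$ for some $k\ne j$, and the two blocks joining $\mm_j$ and $\mm_k$ generate $\slf(\mm_j\oplus\mm_k)$. In both cases, $\af$ contains $\slf(\mm_j)$ and $\pi_j$.
\end{proof}

Let us call $j\in\I$ \emph{spherical} if $\g_j$ is an ideal of $\g$ isomorphic to $\spf(m)$ for some $m\ge1$. In this case $z_k=0$ for all $k\ge j$, so $j$ is not cyclic.

\begin{theorem}\label{th_main}
With the notation in \eqref{eq_q}, the holonomy algebra of the Obata connection of a Joyce manifold is
\[
\hol=\qf\ +\sum_{j\ \mathrm{not\ spherical}}\spf(\mm_j)\ +\ \sum_{j\in\I}\R D_j .
\]
\end{theorem}

\begin{proof}
We have $\qf\subset\hol$ by Corollary~\ref{co_ideal}. Indeed, $\slf(\mm_C)$ is simple and noncompact if $C$ is cyclic, and $[\pi_j,B]=-B$ for any $B\colon\mm_j\to\mm_k$ with $k\ne j$.

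The elements of $\af$ are block triangular with respect to $\mm_0$ and the $\mm_C$, so $B\mapsto\pi_CB\pi_C$ is a homomorphism on $\af$. If $j$ is not cyclic, then $\pi_jB\pi_j\in\R\pi_j\oplus\spf(\mm_j)$, and we denote its second component by $\sigma_j(B)$. By Proposition~\ref{pr_a}, the homomorphisms $\tr_C$ and $\sigma_j$ induce an isomorphism
\[
\af/\qf\ \cong\ \bigoplus_C\R\ \oplus\bigoplus_{j\ \mathrm{not\ cyclic}}\spf(\mm_j).
\]
The ideal $\hol/\qf$ is generated by the curvature operators. Hence it is the sum of the span of their central components and of the simple factors on which some of them has a nonzero projection.

The central component of $R(pX,pY)$ is $\big(-\tr_C\Lambda([X,Y])\big)_C$. By \eqref{eq_g}, the algebra $[\g,\g]$ is spanned by $\ssf$, the $\df_j\oplus\ff_j$ and the $z_j$. The map $\tr_C\circ\Lambda$ vanishes on $\ssf$ and on $\df_j\oplus\ff_j$, while $\tr_C\Lambda(z_j)=-\tr_CD_j$. So the central components span the same space as the classes of the $D_j$.

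Now let $j$ be not cyclic. The curvature has zero projection on $\spf(\mm_j)$ if, and only if, $\lambda=\sigma_j\circ\Lambda$ is a Lie algebra homomorphism. We must show that this happens exactly when $j$ is spherical. Note that $S_j=0$, since $p(\kf_j)\subset V_j$. Therefore
\begin{equation}\label{eq_lambda}
\lambda(\xi)=-E(\xi,e_j),\qquad \lambda(K)=\ad K\vert_{\ff_j},\qquad\lambda(X)=P_0(X),
\end{equation}
for $\xi\in\df_j$, $K\in\kf_j$ and $X\in\ff_j$.

Assume that $\lambda$ is a homomorphism. If there were some $i<j$, then $\lambda(\df_i)=0$ and $\lambda(\df_j)\ne0$, against the simplicity of $\g_i$. So $\g_j$ is an ideal of $\g$. By Lemma~\ref{le_block}, $\lambda(\g_j)=\spf(\mm_j)$, hence $j$ is spherical.

Conversely, let $j$ be spherical. Then $\lambda$ vanishes on the ideal of $\g$ complementary to $\g_j$. Write $\g_j=\spf(V)$, with $V=\HH v\oplus U$, $\df_j=\spf(\HH v)$, $\kf_j=\spf(U)$ and $\ff_j=P_0(U)$. Since any two admissible bases of $\df_j$ are conjugate, we can choose the unit vector $v$ so that $\xi^j_a=-E(\jj_av,v)$. By \eqref{eq_L}, $[\xi^j_a,P_0(u)]=P_0(\jj_au)$ and $[K,P_0(u)]=P_0(Ku)$. Thus $e_j\mapsto v$, $P_0(u)\mapsto u$ defines an $\HH$-linear isomorphism $\mm_j\to V$. It is an isometry, as one sees by comparing \eqref{eq_PP} with \eqref{eq_bracket}. Under it, \eqref{eq_lambda} becomes the identity map of $\spf(V)$, so $\lambda$ is a homomorphism.

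For cyclic $j$ there is nothing to add, because $\spf(\mm_j)\subset\qf$.
\end{proof}

The theorem gives the restricted holonomy group in all cases. This is the whole holonomy group if $M$ is simply connected, and also if $\hol=\glf(\mm)$, since $\GL(n,\HH)$ is connected. We do not study the group of components in the remaining cases.

\subsection{Irreducible holonomy}

\begin{corollary}\label{co_irred}
Let $M^{4n}$ be a Joyce manifold, $n\ge1$. Then $\hol$ acts irreducibly if, and only if, $\mm_0=0$ and one of the following holds:
\begin{enumerate}[i)]
\item $j\rto k$ for all $j,k\in\I$, and $\sum_ka_{jk}n_k\ne0$ for some $j$. Then $\hol=\glf(n,\HH)$.
\item $j\rto k$ for all $j,k\in\I$, and $\sum_ka_{jk}n_k=0$ for all $j$. Then $\hol=\slf(n,\HH)$.
\item The graph is a single non-spherical vertex without a loop. Then $\hol=\spf(n)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The algebra $\hol$ annihilates $\mm_0$ and preserves each $\mm_j+V_j$. So irreducibility forces $\mm_0=0$ and a graph with only one component. If this is cyclic, then $\qf=\slf(\mm)$, and we use $\tr D_j=4\sum_ka_{jk}n_k$. Otherwise there is only one vertex $j$, with $\qf=0$ and $D_j=0$.
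\end{proof}

\begin{corollary}\label{co_semisimple}
If $G$ is semisimple, then $\mm_0=0$, the matrix $A=(a_{jk})$ is invertible, every vertex is cyclic, and
\[
\hol=\bigoplus_{j\rto k}\Hom_\HH(\mm_j,\mm_k).
\]
In particular, for every $n\ge2$, the Joyce structures on the compact simply connected manifold $\SU(n+1)/\SU(n-1)$ given by one $3$-Sasakian data have holonomy group $\GL(n,\HH)$.
\end{corollary}

\begin{proof}
The space $p(\cf)$ has dimension $|\I|+\dim\mm_0$, and it is spanned by the $|\I|$ vectors $p(z_j)$. Thus $\mm_0=0$ and $\det A\ne0$. A nonzero term in the expansion of $\det A$ provides a family of cycles covering $\I$. Besides, the $D_j$ span the same space as the $\pi_j$, so $\hol=\widehat\qf$. For the last claim, take $\I=\{1\}$, $\g_1=\suf(n+1)$ and $\hh=\ssf=\suf(n-1)$.
\end{proof}

\begin{remark}
The other two cases in Corollary~\ref{co_irred} also occur. Case iii) is realized by the product of a circle and a simply connected $3$-Sasakian homogeneous manifold other than a sphere. For case ii), take $G=\mathrm U(1)\times\SU(n_1+1)\times\SU(n_2+1)$, with $n_1,n_2\ge2$, and one vertex for each simple ideal. Scale $z_1$ and $z_2$ so that they generate circles of the same period, and put $\hh=\ssf\oplus\R(z_1-z_2)$. Let $e_2$ span $Z(\g)$, and define $e_1$ by $z_1=n_2e_1-n_1e_2$. Both rows of $A$ equal $(n_2,-n_1)$, so $\hol=\slf(n_1+n_2,\HH)$. However, the whole holonomy group does not preserve a volume form, since $M$ is compact and $\nabla(e_1+e_2)=-\id$.
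\end{remark}

\subsection{Case $\SU(2r+1)$}

By \cite{DT}, every left-invariant hypercomplex structure on $\SU(2r+1)$ is as in Definition~\ref{def_joyce}, with $\hh=0$. Here $\I=\{1<\dots<r\}$, $\g_j\cong\suf(2r+3-2j)$ and $n_j=2r+2-2j$. Once these subalgebras and the $\xi^j_a$ are fixed, the structure depends on a basis $\{e_j\}$ of $\cf=\bigoplus_j\R z_j$, that is, on an arbitrary matrix $A\in\GL(r,\R)$. Let
\[
\Sigma(A)=\big\{s\in\{2,\dots,r\}: a_{jk}=0\text{ whenever }k<s\le j\big\}.
\]

\begin{theorem}\label{th_su}
Consider the hypercomplex structure on $\SU(2r+1)$, $r\ge1$, given by $A\in\GL(r,\R)$.
\begin{enumerate}[i)]
\item For $2\le s\le r$, the subalgebra $\g_s$ is an $\HH$-subspace if, and only if, $s\in\Sigma(A)$.
\item The Obata holonomy group is the stabilizer in $\GL(r(r+1),\HH)$ of the flag $\{\g_s\}_{s\in\Sigma(A)}$.
\item Exactly $2^{r-1}$ conjugacy classes of holonomy groups occur. The holonomy is $\GL(r(r+1),\HH)$ if, and only if, $\Sigma(A)=\emptyset$. This holds, in particular, whenever $a_{r1}\ne0$.
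\end{enumerate}
\end{theorem}

\begin{proof}
The subalgebra $\g_s=\bigoplus_{j\ge s}(\R z_j\oplus\df_j\oplus\ff_j)$ has the same dimension as $\bigoplus_{j\ge s}\mm_j$, and its $\HH$-span contains this space. So it is an $\HH$-subspace if, and only if, both spaces coincide. By \eqref{eq_A}, this means $s\in\Sigma(A)$.

By Corollary~\ref{co_semisimple}, $j\rto k$ for all $j\le k$. Hence the set of vertices reached from $j$ is the smallest interval $\{s,\dots,r\}$ which contains $j$ and is not left by any arrow. The intervals with the last property are those with $s\in\Sigma(A)\cup\{1\}$. Therefore $\hol$ is the stabilizer of the flag in $\glf(\mm)$. The stabilizer of a flag in $\GL(r(r+1),\HH)$ is connected and $\SU(2r+1)$ is simply connected, which gives ii).

Every subset of $\{2,\dots,r\}$ is $\Sigma(A)$ for some block diagonal matrix whose blocks are invertible and have no zero entries. Distinct subsets give flags of distinct types, and iii) follows.
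\end{proof}

\subsection{The remaining simple groups}

Let $G$ be the product of a simple group and a torus, with $\hh=\mm_0=0$. If the simple factor is $\SO(2k+1)$, $\SO(4k)$, $\Sp(k)$, $G_2$, $F_4$, $E_7$ or $E_8$, then no $\g_j$ is isomorphic to $\suf(m)$ with $m\ge3$. Thus $A=0$, and Theorem~\ref{th_main} reads
\[
\hol=\bigoplus_{j\ \mathrm{not\ spherical}}\spf(n_j)\ \oplus\ \bigoplus_{j<k}\Hom_\HH(\HH^{n_j},\HH^{n_k}).
\]
Here are some instances.
\begin{center}
\begin{tabular}{c|l|c}
$G$&$(n_j)$&$\dim\hol$\\ \hline
$T^2\times\Sp(2)$&$2,1$&$11$\\
$T^2\times G_2$&$3,1$&$36$\\
$T^4\times F_4$&$8,3,2,1$&$406$\\
$T^7\times E_7$&$17,9,5,1,1,1,1$&$2441$\\
$T^8\times E_8$&$29,17,9,5,1,1,1,1$&$8212$
\end{tabular}
\end{center}
For $\SU(2k)$, $\SO(4k+2)$ (with $k\ge2$) and $E_6$, the algebra in Theorem~\ref{th_main} depends on $A$.

\begin{remark}
The earlier computations agree with ours. The first row of the table is the $11$-dimensional algebra found in \cite{BFGV}, and Theorem~\ref{th_su} for $r=1$ is the theorem in \cite{Sol}. Also, a vertex with $\ff_j=0$ has no outgoing arrows, so $\mm_j$ is invariant. This is the parallel subbundle used in \cite{BFGV} to rule out full holonomy.
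\end{remark}

\section{Circle Bundles over $3$-Sasakian Manifolds}\label{se_nonhom}

Let $(N^{4n-1},g)$, $n\ge2$, be a compact $3$-Sasakian manifold, with structure tensors $\{\xi_a,\eta_a,\varphi_a\}_{a=1}^3$ and horizontal distribution $Q=\bigcap_a\ker\eta_a$. We use the conventions of \cite{DOP}, that is, $\varphi_a=-\nabla^g\xi_a$, $\varphi_1\xi_2=\xi_3$, $\varphi_1\varphi_2=\varphi_3$ on $Q$, and
\begin{equation}\label{eq_sas}
(\nabla^g_X\varphi_a)Y=g(X,Y)\xi_a-\eta_a(Y)X.
\end{equation}
The metric $g$ is Einstein with positive scalar curvature. By \cite{GS}, every harmonic $2$-form on $N$ is horizontal and invariant under the three $\varphi_a$. See also \cite[Chapter~13]{BG} for both facts.

Let $M\to N$ be a principal circle bundle, and let $e$ be any nonzero fundamental vector field. By Hodge theory, there is an invariant $1$-form $\theta$ with $\theta(e)=1$ such that $d\theta$ is the pull-back of a harmonic form. We identify vector fields on $N$ with their lifts to $\ker\theta$, and we use the metric $\la\,,\ra=\theta\otimes\theta+g$. The hypercomplex structure of Boyer, Galicki and Mann, \cite{BGM}, is
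\begin{equation}\label{eq_BGM}
I_ae=\xi_a,\qquad I_aX=\varphi_aX-\eta_a(X)e .
\end{equation}
Define $S$ by $Se=0$ and $2g(SX,Y)=-d\theta(X,Y)=\theta([X,Y])$. Then $S$ is a section of $\spf(Q)$.

\begin{lemma}
Let $\nabla^0$ be the metric connection on $M$ determined, for vector fields $X,Y$ on $N$, by
\[
\nabla^0_XY=\nabla^g_XY+g(X,Y)e,\qquad\nabla^0_Xe=-X,\qquad\nabla^0_eX=\nabla^0_ee=0 .
\]
Then the Obata connection of \eqref{eq_BGM} is
\begin{equation}\label{eq_nabla}
\nabla_Z=\nabla^0_Z+E(e,SZ)-\theta(Z)\,\id\qquad(Z\in TM).
\end{equation}
In particular, $\nabla e=-\id$ and $\tr R=-4n\,d\theta$.
\end{lemma}

\begin{proof}
From \eqref{eq_sas} and $\nabla^g\xi_a=-\varphi_a$ we get $\nabla^0I_a=0$, so $\nabla I_a=0$. The torsion vanishes because $\nabla_Xe=\nabla_eX=-X$ and $(Y,SX)-(X,SY)=2g(SX,Y)$. Finally, $\nabla^0$ is metric and $E(e,SZ)$ is traceless, which gives $\tr R$.
\end{proof}

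Thus the operator \eqref{eq_P} appears again, now with a variable $S$. The next lemma is modelled on Gallot's study of reducible Riemannian cones, \cite{Gal}.

\begin{lemma}\label{le_zero}
Let $W\ne0$ be a $\nabla$-parallel distribution on a finite cover of $M$. Then $e_x\in W_x$ at some point $x$.
\end{lemma}

\begin{proof}
The distribution $W^\perp$ is parallel for the dual connection $\nabla'$, which is given by $\nabla'_X=\nabla^0_X-E(SX,e)$ for $X\in\ker\theta$. Let $v$ be the orthogonal projection of $e$ on $W^\perp$, and let $x$ be a minimum point of $u=|v|^2=\la v,e\ra$. Write $v_x=qe+\psi$, with $q\in\HH$ and $\psi\in Q$.

Take a curve through $x$ with velocity $X\in\ker\theta$, and let $v(t)\in W^\perp$ be the $\nabla'$-parallel transport of $v_x$. Along the curve we have $u\ge2\la v(t),e\ra-|v(t)|^2$, with equality at $t=0$. So both sides have the same derivative there, that is,
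\[
0=X(u)=-2\la v_x,X\ra-2\la qSX,\psi\ra .
\]
The choices $X=\xi_a$ show that $q$ is real. Then $X=\psi$ gives $\psi=0$, as $S$ is skew-adjoint. Hence $u(x)=q^2=q$. If $q=1$, then $u\equiv1$ and $e$ is a section of $W^\perp$. In that case $W^\perp$ also contains all the vectors $\nabla'_Xe=-(\id+S)X$, which fill $\ker\theta$, and $W=0$. Therefore $u(x)=0$.
\end{proof}

\begin{theorem}\label{th_bundle}
Let $M^{4n}$ be a principal circle bundle over a compact $3$-Sasakian manifold $N$, whose Euler class is nonzero in $H^2(N,\R)$. Then the Obata holonomy group of the hypercomplex structure \eqref{eq_BGM} is $\GL(n,\HH)$.
\end{theorem}

\begin{proof}
By Myers' Theorem, $\pi_1(N)$ is finite. The pull-back of $M$ to the universal cover of $N$ has cyclic fundamental group, and its first Betti number is zero by the Gysin sequence. So the universal cover $\widetilde M$ is compact, and we work on it. The connection is real analytic. Indeed, $g$ is analytic in harmonic coordinates, \cite{DK}, hence so are its Killing fields and harmonic forms, and $\theta$ is analytic in suitable local trivializations. Note also that the flow of $e$ preserves $\nabla$.

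We will use twice the following consequence of Lemma~\ref{le_sym}. If $W$ is an $\HH$-subspace of a tangent space and $w$ is a vector, then
\begin{equation}\label{eq_bianchi}
R(X,Y)w\in W\ \text{ for all }X,Y\quad\Longrightarrow\quad R(w,X)Y\in W\ \text{ for all }X,Y,
\end{equation}
because, by the Bianchi identity, $R(w,X)Y$ is symmetric in $X,Y$ modulo $W$.

\smallskip
\emph{There is no parallel $\HH$-subbundle $W$ other than $0$ and $T\widetilde M$.} Such a $W$ would be integrable. Let $x$ be as in Lemma~\ref{le_zero}, and let $\mathcal B$ be the space of plaques of a foliated chart around $x$. For a section $w$ of $W$ we have $\nabla_wY\equiv[w,Y]$ modulo $W$, so $Y$ is projectable to $\mathcal B$ if, and only if, $\nabla_wY\in W$ for all $w$. In particular, $e$ is projectable. If $X$ and $Y$ are projectable, so is $\nabla_XY$, by \eqref{eq_bianchi}. Thus $\nabla$ descends to a torsion-free connection on $\mathcal B$, and $e$ descends to an affine vector field with covariant derivative $-\id$, which vanishes at the image of $x$.

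In normal coordinates at that point, the flow of this field consists of the homotheties $y\mapsto sy$, $0<s\le1$. The curvature $\bar R$ of $\mathcal B$ then satisfies $\bar R(y)=s^2\bar R(sy)$, so it vanishes. Hence the bundle $T\widetilde M/W$ is flat near $x$, and everywhere by analyticity. This provides a nonzero parallel $1$-form on $\widetilde M$. It is closed, hence exact, and it has no zeros, which contradicts compactness.

\smallskip
\emph{The holonomy representation of $\widetilde M$ is irreducible.} Otherwise, take a minimal invariant subspace $W\ne0$. By the previous claim, the tangent space is $\sum_aI_aW$, so it is completely reducible and its commutant contains a nontrivial idempotent. This commutant is $\HH\otimes_\R\mathcal D$, where $\mathcal D$ is the $\HH$-linear commutant. By the previous claim again, $\mathcal D$ is a division algebra, and it cannot be $\R$. So there is a parallel $\HH$-linear endomorphism $J$ with $J^2=-\id$.

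The eigenbundles $W_\pm$ of the involution $JI_1$ are parallel, and $I_2$ interchanges them. If $X,Y\in W_+$ and $Z\in W_-$, the Bianchi identity gives $R(X,Y)Z\in W_+\cap W_-=0$. As $R(X,Y)$ commutes with $I_2$, we get $R(X,Y)=0$. Thus $d\theta$ vanishes on $W_+\times W_+$.

Let $\pi_-$ be the projection on $W_-$ along $W_+$, and put $e_-=\pi_-e$. Since $\nabla e_-=-\pi_-$ is parallel, $R(X,Y)e_-=0$ for all $X,Y$. Then $R(e_-,\cdot)=0$ by \eqref{eq_bianchi}, so $e_-$ is an affine vector field. By Lemma~\ref{le_zero} applied to $W_+$, it vanishes at some point. In normal coordinates there, its flow consists of the maps $(y_+,y_-)\mapsto(y_+,sy_-)$, and they preserve $\tr R=-4n\,d\theta$. Letting $s\to0$, we see that $d\theta$ is locally the pull-back of its restriction to $\{y_-=0\}$, which is an integral manifold of $W_+$. So $d\theta$ vanishes on an open set, and then everywhere, against the hypothesis.

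\smallskip
Finally, $\mathcal L_eR=0$ and $\nabla e=-\id$ give $\nabla_eR=2R\ne0$, so $\nabla$ is not locally symmetric. We conclude as in \cite{Sol}. By the classification in \cite{MS}, an irreducible restricted holonomy group of a torsion-free, not locally symmetric connection which lies in $\GL(n,\HH)$, $n\ge2$, is one of $\Sp(k,n-k)$, $\SL(n,\HH)$ and $\GL(n,\HH)$. Only the last one is compatible with $\tr R\ne0$.
\end{proof}

\begin{corollary}
For every $b\ge0$, there is a compact simply connected hypercomplex $8$-manifold with second Betti number $b$ and Obata holonomy $\GL(2,\HH)$.
\end{corollary}

\begin{proof}
By \cite{BGMR}, there is a compact simply connected $3$-Sasakian $7$-manifold $N$ with $b_2(N)=b+1$. A circle bundle over $N$ with primitive Euler class is simply connected, and its second Betti number is $b$ by the Gysin sequence.
\end{proof}

\begin{remark}
For $N=\SU(n+1)/S(\mathrm U(n-1)\times\mathrm U(1))$, Theorem~\ref{th_bundle} gives an independent proof of the last claim in Corollary~\ref{co_semisimple}. For a family of circle bundles which includes these Stiefel manifolds, Marcocci has recently shown by means of HKT-Einstein metrics that the holonomy is not contained in $\SL(n,\HH)$, \cite{Mar}.
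\end{remark}

\end{document}
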